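# The categorical Langlands correspondence for tori over Spec ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a torus over a non-archimedean local field $F$ of residue characteristic $p$. Fu proved that the stack of $T$-isocrystals is the Picard dual of the stack of $L$-parameters when $2$ is invertible. He also proved that the associated Fourier–Mukai transform is an equivalence when $p$ is invertible. We prove the duality over $\mathbb Z$, which completes the proof of a conjecture of Zhu, and we determine the transform over every commutative ring $\Lambda$. If $\operatorname{char}F=0$, it is an equivalence of unbounded derived categories for every $\Lambda$. If $\operatorname{char}F=p$, $p\notin\Lambda^\times$ and $T\ne1$, we show that no such equivalence exists. We prove a corrected correspondence that holds in all cases, and extend the results to global fields.

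## 1. Introduction

### 1.1. Setting

All stacks are fpqc stacks, and $\mathrm{QCoh}$ is the unbounded derived $\infty$-category. We write $[G_1\to G_0]$ for the Picard stack $G_0/G_1$, and $\mathcal P^\vee=\underline{\mathrm{Hom}}(\mathcal P,\mathbb B\mathbb G_m)$. For a locally profinite abelian group $G$, put
$$\underline G(R)=C(\operatorname{Spec}R,G),\qquad G^*(R)=\mathrm{Hom}_{\rm cts}(G,R^\times).$$
Rings are discrete throughout.

Let $T$ split over a finite Galois extension $E/F$ with group $\Gamma$. Let $W=W_{E/F}$ be the relative Weil group, $Y=X_*(T)$ and $\hat T=Y^*$. Following [Fu, §2], consider the Picard stacks over $\mathbb Z$
$$\mathrm{Loc}=[\hat T\to Z^1(W,\hat T)],\qquad \mathrm{Tor}=[\,\underline{T(E)}\to \underline{Z^1_{\rm alg}(W,T(E))}\,].$$
Here $Z^1$ denotes continuous cocycles. The group $Z^1_{\rm alg}$ consists of the cocycles whose restriction to $E^\times$ is given by a cocharacter, and it contains $T(E)/T(F)$ as an open subgroup. Both differentials are $(da)(w)=wa-a$.

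The stack $\mathrm{Tor}$ is a disjoint union of copies of $\mathbb B\underline{T(F)}$ indexed by $B(T)=Y_\Gamma$. The stack $\mathrm{Loc}$ is the union of closed substacks $\mathrm{Loc}_K$, indexed by compact open subgroups $K\subset T(F)$. The substack $\mathrm{Loc}_K$ classifies the parameters whose character of $T(F)$ is trivial on $K$. After base change to a ring $\Lambda$, there are therefore two spectral categories:
$$\mathrm{QCoh}(\mathrm{Loc})=\lim_{\text{pullback}}\mathrm{QCoh}(\mathrm{Loc}_K),\qquad 
\mathrm{QCoh}^!(\mathrm{Loc})=\operatorname*{colim}_{\text{pushforward}}\mathrm{QCoh}(\mathrm{Loc}_K).$$
The colimit is taken in presentable categories. For $p\in\Lambda^\times$, it is the category $\mathrm{IndCoh}_0(\mathrm{Loc})$ of [Fu, §7].

### 1.2. Previous results

Zou [Zo] proved the categorical conjecture of Fargues–Scholze for tori over $\mathbb Z_\ell$, $\ell\neq p$. Dillery and Eteve [DE] proved its extension to rigid inner forms, also for $\ell\ne p$.

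Zhu [Zh, Conjecture 3.2.2] conjectured that $\mathrm{Tor}\simeq\mathrm{Loc}^\vee$. Fu constructed a Poincaré bundle $\mathcal L$ on $\mathrm{Tor}\times\mathrm{Loc}$ over $\mathbb Z$ and proved two theorems about it.

* If **$2$ is invertible** on the base, then $\mathcal L$ induces $\mathrm{Tor}\simeq\mathrm{Loc}^\vee$ [Fu, Theorem 5.1].
* If **$p$ is invertible** in $\Lambda$, then the Fourier–Mukai transform $\rho:\mathrm{QCoh}^!(\mathrm{Loc})\to\mathrm{QCoh}(\mathrm{Tor})$ is an equivalence [Fu, Theorems 1.4 and 7.1].

There are also partial results at $p$. For $p$-adic $F$ and tame $T$, the $p$-adic completion of $\mathrm{Loc}$ is the Emerton–Gee stack [Ph, Li]. The categorical $p$-adic correspondence for $\mathrm{GL}_1$ is established in [EGH, §7.1].

Arinkin and Mundinger [AM, Theorem D] treat a flat Mittag-Leffler affine commutative group scheme $G$ over a noetherian ring. They identify the *bounded below* parts of $\mathrm{QCoh}(\mathbb BG)$ and of $\mathrm{IndCoh}$ of the Cartier dual. They obtain an unbounded equivalence when the dual is a formal Lie group. In our setting the relevant dual is $\mu_{p^\infty}^d$. It is not a formal Lie group over $\mathbb Z$, and $d$ is infinite when $\operatorname{char}F=p$.

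### 1.3. New results

**Theorem A.** *For every $F$ and $T$, the Poincaré bundle induces isomorphisms of Picard stacks over $\mathbb Z$:*
$$\mathrm{Tor}\xrightarrow{\sim}\mathrm{Loc}^\vee,\qquad \mathrm{Loc}\xrightarrow{\sim}\mathrm{Tor}^\vee .$$

Now base change to an arbitrary commutative ring $\Lambda$. Let $\mathcal H\subset\mathrm{QCoh}(\mathrm{Tor})$ be the thick subcategory generated by the representations $\text{c-Ind}_K^{T(F)}\Lambda$, each placed on one component. Here $K$ runs over the torsion-free compact open subgroups. Write $\mathrm{Rep}_\Lambda$ for the abelian category of smooth representations.

**Theorem B.** *Let $F$, $T$ and $\Lambda$ be arbitrary.*

1. *There is a canonical equivalence $\Upsilon:\mathrm{QCoh}(\mathrm{Loc})\to\mathrm{QCoh}^!(\mathrm{Loc})$. The functor $\mathbb L=\rho\Upsilon$ sends $\mathcal O_{\rm Loc}$ to the Whittaker sheaf, namely $C_c^\infty(T(F),\Lambda)$ on the neutral component.*
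2. *The category $\mathrm{QCoh}(\mathrm{Loc})$ is compactly generated, and $\mathbb L$ identifies its compact objects with $\mathcal H$. Thus*
$$\mathrm{QCoh}(\mathrm{Loc})\simeq\mathrm{Ind}(\mathcal H).$$
3. *For a natural $t$-structure on its source, $\mathbb L$ exhibits $\mathrm{QCoh}(\mathrm{Tor})$ as the left completion of $\mathrm{QCoh}(\mathrm{Loc})$.*
4. *The following are equivalent:*
   * *(a) $\mathbb L$ is an equivalence;*
   * *(b) $\mathrm{QCoh}(\mathrm{Tor})$ is compactly generated;*
   * *(c) $\operatorname{char}F=0$, or $\operatorname{char}F\in\Lambda^\times$, or $T=1$.*

   *When they hold,*
$$\mathrm{QCoh}(\mathrm{Loc})\simeq\mathrm{QCoh}(\mathrm{Tor})\simeq\prod_{B(T)}\mathcal D(\mathrm{Rep}_\Lambda T(F)),$$
   *and $\mathbb L^{-1}(X)|_{\mathrm{Loc}_K}=R\Gamma(K,X)$ for every torsion-free compact open $K$.*

For $p$-adic fields, both of Fu's theorems therefore hold over $\mathbb Z$. In characteristic $p$, the hypothesis $p\in\Lambda^\times$ cannot be dropped for any $T\neq1$. Without it, $\mathrm{QCoh}(\mathrm{Tor})$ is not the ind-completion of any small stable category. Part (2) is the form of the correspondence that has no exceptions.

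**Theorem C.** *Let $F$ be a global field. Let $S$ be a finite nonempty set of places containing the archimedean places and those ramified in $E$. Then Theorems A and B hold for the (underived) stack of parameters unramified outside $S$. Here $T(F)$ and $\mathrm{Tor}$ are replaced by the idele class group $A_S$ and the stack $\mathrm{Tor}_S$ defined in §6.*

Section 6 also gives versions for disconnected tori and for rigid inner forms. We do not consider Fu's second, geometric, categorification.

**Methods and credit.** The main step is the equivalence $\Upsilon$. This functor is modelled on the one that Gaitsgory and Rozenblyum [GR] study for formally smooth ind-schemes in characteristic zero. We deduce its invertibility from a $\mathbb Z$-linear form of the Tate orbit and fixpoint lemmas of Nikolaus and Scholze [NS, §I.2]. Section 2 recasts constructions of [La], [KS, §A.3] and [Fu]. Proposition 5.1 is analogous to [AM, Theorem D], and Proposition 5.2 to the hypercompleteness results of [CM]. Proposition 5.3 is inspired by [HNR].

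## 2. A two-term model

**Definition 2.1.** A *datum* is a homomorphism $\partial:P\to Y$ with open kernel. Here $P$ is a second countable, compactly generated, locally profinite abelian group, and $Y$ is a discrete torsion-free abelian group. Put
$$A=\ker\partial,\quad B=\operatorname{coker}\partial,\quad \mathcal T=[\underline P\to\underline Y],\quad \mathcal X=[Y^*\to P^*].$$

For compact open $K\subset A$, the groups $P/K$ and $A/K$ are finitely generated. Hence each of $P$ and $A$ is the product of a lattice and their common maximal compact subgroup $A_c$. A choice of representatives for $B$ gives $\mathcal T\simeq\coprod_B\mathbb B\underline A$.

An element $(u,t)\in\underline P\times Y^*$ acts on $\underline Y\times P^*$ by $(y,\chi)\mapsto(y+\partial u,\chi\cdot(t\circ\partial))$. The *Poincaré bundle* $\mathcal L$ on $\mathcal T\times\mathcal X$ is the trivial line bundle with descent cocycle
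$$\chi(u)\,t(y+\partial u).\tag{2.1}$$
This expression is a homomorphism both in $(u,y)$ and in $(t,\chi)$, so $\mathcal L$ is a biadditive pairing.

**Proposition 2.2.** *For local $F$ there is a datum with $Y=X_*(T)$, $A=T(F)$ and $B=Y_\Gamma$, together with isomorphisms $\mathcal X\simeq\mathrm{Loc}$ and $\mathcal T\simeq\mathrm{Tor}$. All of these are natural in the $\Gamma$-lattice $Y$.*

*Proof.* Put $C=E^\times$, so that $1\to C\to W\to\Gamma\to1$ represents the fundamental class. Write $\bar w$ for the image of $w$ in $\Gamma$, and $I_W,I_\Gamma$ for the augmentation ideals.

*Step 1: the datum.* Let $N=(I_W)_C$, and let $[w]\in N$ be the class of $w-1$. Then $[ww']=[w]+\bar w[w']$. For a $\Gamma$-module $M$, abstract cocycles $W\to M$ are the same as $\Gamma$-maps $N\to M$. Taking $C$-homology of $0\to I_W\to\mathbb Z[W]\to\mathbb Z\to0$ gives
$$0\to C\to N\xrightarrow{\epsilon}I_\Gamma\to0,\qquad \epsilon[w]=\bar w-1 .$$
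For a set-theoretic section $s:\Gamma\to W$ with $s(1)=1$, we have $N=C\oplus\bigoplus_{g\ne1}\mathbb Z\cdot[s(g)]$, with action
$$g[s(h)]=[s(gh)]-[s(g)]+[s(g)s(h)s(gh)^{-1}].$$
So $N$ is Tate's splitting module of the fundamental class. It is cohomologically trivial [NSW, (3.1.4)]. Hence so is $N\otimes Y$ [Se1, IX, §5].

Put $P=(N\otimes Y)^\Gamma$. The norm then induces an isomorphism $\mathrm{Nm}:(N\otimes Y)_\Gamma\to P$. Topologize $N$ so that $C$ is open, and give $P$ the subspace topology. By the open mapping theorem, $\mathrm{Nm}:N\otimes Y\to P$ is open. Being a quotient of $N\otimes Y$, the group $P$ is compactly generated.

Identify $(\mathbb Z[\Gamma]\otimes Y)^\Gamma$ with $Y$ by taking the coefficient of $1$. Then $\epsilon$ induces $\partial:P\to Y$, with
$$\partial\,\mathrm{Nm}([w]\otimes y)=\bar w^{-1}y-y .$$
Its kernel is the open subgroup $(C\otimes Y)^\Gamma=T(F)$, and its cokernel is $Y_\Gamma$.

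*Step 2: parameters.* The formula $\varphi(w)(y)=\chi(\mathrm{Nm}([w]\otimes y))$ gives a bijection between cocycles $\varphi:W\to\hat T(R)$ and characters $\chi:P\to R^\times$. Since $\mathrm{Nm}$ is continuous and open, $\varphi$ is continuous if and only if $\chi$ is. The coboundary $dt$ corresponds to $t\circ\partial$. Hence $\mathcal X\simeq\mathrm{Loc}$.

*Step 3: isocrystals.* Let $r_s:N\to C$ be the additive retraction $[w]\mapsto ws(\bar w)^{-1}$, and put ${}^gr_s=g\,r_s\,g^{-1}$. All these retractions agree on $C$. So there is a biadditive map $\beta_s:I_\Gamma\times I_\Gamma\to C$ with
$$\beta_s(g-g',\epsilon n)=({}^gr_s-{}^{g'}r_s)(n).$$
From $g^{-1}[w]=[s(g^{-1})w]-[s(g^{-1})]$ we obtain
$${}^gr_s[w]=w\,s(g^{-1}\bar w)^{-1}s(g^{-1}),\qquad \beta_s(g-1,h-1)=s(h)\,s(g^{-1}h)^{-1}s(g^{-1}).$$
Let $s'(g)=s(g^{-1})^{-1}$. The second formula gives $\beta_{s'}(b,a)=-\beta_s(a,b)$, in additive notation.

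Define $\phi:P\to T(E)$ and $\psi:Y\to Z^1_{\rm alg}$ by
$$\phi=-(r_{s'}\otimes1)|_P,\qquad \psi(y)(w)=\sum_{\gamma\in\Gamma}{}^\gamma r_s[w]\otimes\gamma y .$$
For $u=\mathrm{Nm}([v]\otimes y)$, we have
$$\psi(\partial u)(w)=\sum_\gamma\beta_s(\gamma\bar v-\gamma,\bar w-1)\otimes\gamma y .$$
Since $u$ is $\Gamma$-invariant, we also have
$$d\phi(u)(w)=-\big(({}^{\bar w}r_{s'}-r_{s'})\otimes1\big)(u)=-\sum_\gamma\beta_{s'}(\bar w-1,\gamma\bar v-\gamma)\otimes\gamma y .$$
These agree, so $(\phi,\psi)$ is a continuous map of complexes.

On kernels it is $-\mathrm{id}_{T(F)}$. The cocycle $\psi(y)$ is the corestriction from $C$ to $W$ of $c\mapsto c\otimes y$. By Kottwitz [Ko, §§3–4], this corestriction induces an isomorphism $Y_\Gamma\simeq Z^1_{\rm alg}/dT(E)$. Finally, $T(E)\to T(E)/T(F)$ has a continuous section. So both complexes of sheaves have cohomology sheaves $\underline{T(F)}$ and $\underline{Y_\Gamma}$, and $(\phi,\psi)$ induces $\mathcal T\simeq\mathrm{Tor}$. ∎

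The group $(N\otimes Y)_\Gamma$ is the group of $1$-chains of $W$ with coefficients in $Y$, modulo boundaries. Thus $\mathcal T$ is the stack $\mathcal{TOR}$ on which Fu defines the Poincaré bundle, and (2.1) is his formula [Fu, §5]. Our results do not depend on the sign convention used to transport it to $\mathrm{Tor}$.

**Lemma 2.3.** *Let $F$ be local. If $\operatorname{char}F=0$, then $T(F)$ has an open subgroup isomorphic to $\mathbb Z_p^d$ with $d<\infty$. If $\operatorname{char}F=p$ and $T\ne1$, then the open subgroup $K=((1+\mathfrak m_E)\otimes Y)^\Gamma$ is isomorphic to $\mathbb Z_p^{\mathbb N}$.*

*Proof.* In characteristic zero, $T(F)$ is closed in $E^\times\otimes Y$, and $E^\times$ has an open subgroup isomorphic to $\mathbb Z_p^{[E:\mathbb Q_p]}$. This gives the first claim.

In characteristic $p$, the group $K$ is a torsion-free, second countable, abelian pro-$p$ group. Its Pontryagin dual is a countable divisible $p$-group, so $K\simeq\mathbb Z_p^I$ with $I$ countable. We show that $I$ is infinite.

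By the normal basis theorem, $\mathcal O_E$ contains a free $\mathcal O_F[\Gamma]$-module $L$ of rank one. After multiplying by a power of a uniformizer $\varpi$ of $F$, we may assume $L\cdot L\subset L$. For $n\geq1$, the map $1+x\mapsto x$ is then an equivariant surjective homomorphism
$$U_n=1+\varpi^nL\longrightarrow M_n=\varpi^nL/\varpi^{2n}L .$$
The $\mathbb F_p[\Gamma]$-module $M_n\otimes Y$ is free of rank at least $n$, so its invariants are norms. Hence the closed subgroup $(U_n\otimes Y)^\Gamma$ of $K$ surjects onto $(M_n\otimes Y)^\Gamma$, which has dimension at least $n$. Closed subgroups of $\mathbb Z_p^d$ need at most $d$ generators. So $I$ is infinite. ∎

## 3. Picard duality over ℤ

We use two standard facts about a finitely generated abelian group $M$, valid over any base. First, $\underline{\mathrm{Hom}}(M^*,\mathbb G_m)=\underline M$ [SGA3, VIII, §1]. Second, every commutative extension of $M^*$ by $\mathbb G_m$ splits fppf locally [SGA7, VIII, 3.3.1]. The second fact applies to extensions of fpqc sheaves, because these are $\mathbb G_m$-torsors over a scheme and hence representable.

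**Lemma 3.1.** *For every datum, the following hold over any base.*

1. *The evaluation pairing identifies $\underline{\mathrm{Hom}}(P^*,\mathbb G_m)$ with $\underline P$, and $\underline{\mathrm{Hom}}(\underline P,\mathbb G_m)$ with $P^*$.*
2. *Every commutative extension of $P^*$ by $\mathbb G_m$ splits fpqc locally.*

*Proof.* Both claims are compatible with finite products and hold for $P=\mathbb Z$. So we may assume $P=\lim_nP_n$, with $P_n$ finite and surjective transition maps. Then $P^*=\operatorname{colim}P_n^*$.

(1) We have $\underline{\mathrm{Hom}}(P^*,\mathbb G_m)=\lim\underline{P_n}=\underline P$. Next, $\underline P_R=\operatorname{Spec}C^\infty(P,R)$. Its homomorphisms to $\mathbb G_m$ are the grouplike elements of $C^\infty(P,R)$. These are the continuous characters $P\to R^\times$.

(2) Take an extension over $\operatorname{Spec}R$. Let $Z_n$ be the sheaf of splittings of its restriction to $P_n^*$. By the two facts above, $Z_n$ is a torsor under the finite constant group $P_n$. So $Z_n=\operatorname{Spec}R_n$, with $R_n$ finite étale and faithfully flat over $R$.

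Restriction of splittings gives maps $R_n\to R_{n+1}$. The ring $R_\infty=\operatorname{colim}R_n$ is flat over $R$. Each of its fibres is a filtered colimit of nonzero rings, hence nonzero. So $R_\infty$ is faithfully flat. Over $R_\infty$ there is a tautological compatible system of splittings, and this is a splitting over $P^*$. ∎

This argument replaces the vanishing of $\underline{\mathrm{Ext}}^2(\mu_n,\mathbb G_m)$, which is where [Fu] needs $2$ to be invertible.

**Theorem 3.2.** *If $Y$ is a lattice, then $\mathcal L$ induces $\mathcal T\simeq\mathcal X^\vee$ and $\mathcal X\simeq\mathcal T^\vee$ over $\mathbb Z$.*

*Proof.* By Deligne's dictionary [SGA4, XVIII, §1.4], an additive functor $[G_1\to G_0]\to\mathbb B\mathbb G_m$ is a commutative extension of $G_0$ by $\mathbb G_m$ together with a splitting of its pullback to $G_1$. Taking the trivial extension gives a fully faithful map
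$$[\underline{\mathrm{Hom}}(G_0,\mathbb G_m)\to\underline{\mathrm{Hom}}(G_1,\mathbb G_m)]\longrightarrow[G_1\to G_0]^\vee .$$
It is an equivalence if all commutative extensions of $G_0$ by $\mathbb G_m$ split locally.

This condition holds for $G_0=P^*$ by Lemma 3.1(2), and for $G_0=\underline Y$ because $Y$ is a lattice. Apply it to $Y^*\to P^*$ and to $\underline P\to\underline Y$. By Lemma 3.1(1), we get equivalences $\mathcal T\to\mathcal X^\vee$ and $\mathcal X\to\mathcal T^\vee$. By (2.1), they are the maps induced by $\mathcal L$. ∎

Together with Proposition 2.2, this proves Theorem A.

## 4. The two spectral categories agree

Fix a datum and a ring $\Lambda$, and base change $\mathcal X$ and $\mathcal T$ to $\Lambda$. Tensor products of complexes are derived.

### 4.1. The functors

For compact open $K\subset A$, put
$$\mathcal X_K=[Y^*\to(P/K)^*],\qquad\mathcal T_K=[\underline{P/K}\to\underline Y],\qquad R_K=\Lambda[P/K].$$
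Grade $R_K$ by $Y$ using $\partial$. Let $\mathcal C_K$ be the derived category of graded $R_K$-modules.

Representations of $Y^*$ are $Y$-gradings, so $\mathrm{QCoh}(\mathcal X_K)=\mathcal C_K$. A graded $R_K$-module is also a representation of the groupoid $[P/K\to Y]$. Hence
$$\mathrm{QCoh}(\mathcal X_K)=\mathcal C_K=\mathrm{QCoh}(\mathcal T_K)\simeq\prod_B\mathcal D(\Lambda[A/K]).\tag{4.1}$$
This identification is the Fourier–Mukai transform with kernel $\mathcal L$. Indeed, by (2.1), $R\Gamma(\mathcal X_K,M\otimes\mathcal L_y)$ is the degree $y$ part of $M$, and an arrow $u$ acts by multiplication by $u\in R_K$.

Let $K'\subset K$, put $Q=K/K'$, and let $i:\mathcal X_K\to\mathcal X_{K'}$ be the inclusion. Both $i_*$ and pullback along $\mathcal T_{K'}\to\mathcal T_K$ are restriction of scalars along $R_{K'}\to R_K$. We have $R_K=R_{K'}\otimes_{\mathbb Z[Q]}\mathbb Z$. So in each degree $y$, the left and right adjoints of $i_*$ are
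$$i^*M=M_{hQ}=M\otimes_{\mathbb Z[Q]}\mathbb Z,\qquad i^!M=M^{hQ}=R\mathrm{Hom}_{\mathbb Z[Q]}(\mathbb Z,M).$$
A colimit of presentable categories is the limit along the right adjoints [HTT, §5.5.3]. Therefore
$$\mathrm{QCoh}(\mathcal X)=\lim(\mathcal C_K,i^*),\qquad\mathrm{QCoh}^!(\mathcal X)=\operatorname{colim}(\mathcal C_K,i_*)=\lim(\mathcal C_K,i^!).$$
We write $V_K$ for the components of an object $V$ of either limit.

The insertion $\iota_K:\mathcal C_K\to\mathrm{QCoh}^!(\mathcal X)$ is left adjoint to $V\mapsto V_K$. For $V,V'\in\mathrm{QCoh}^!(\mathcal X)$ we have $\mathrm{Map}(V,V')=\lim\mathrm{Map}(V_K,V'_K)$. By Yoneda,
$$V=\operatorname{colim}_K\iota_KV_K.\tag{4.2}$$

Let $\pi_K:\mathcal T\to\mathcal T_K$ be the projection. The Fourier–Mukai transform
$$\rho:\mathrm{QCoh}^!(\mathcal X)\to\mathrm{QCoh}(\mathcal T)$$
is the colimit-preserving functor given by the compatible functors $\rho\iota_K=\pi_K^*$.

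The *transfer* $R_K\to R_{K'}$ is the $R_{K'}$-linear map $1\mapsto\sum_{q\in Q}q$. Transfers are transitive, so they define an object $\omega=\operatorname{colim}_K\iota_KR_K$. By the projection formula, $\mathrm{QCoh}(\mathcal X)$ acts on $\mathrm{QCoh}^!(\mathcal X)$. Define
$$\Upsilon(M)=M\otimes\omega=\operatorname{colim}_K\iota_KM_K,\qquad\mathbb L=\rho\Upsilon .$$
Send a coset $aK$ to its characteristic function. Transfers then become inclusions of function spaces. So $\mathbb L(\mathcal O)$ is $C_c^\infty(A,\Lambda)$ on the neutral component and zero on the others.

For $M\in\mathcal C_{K'}$, the transfer gives a map $i_*i^*M\to M$. Its adjoint is the norm map
$$\nu:M_{hQ}\to M^{hQ}.$$
The transfer is the base change of $\mathbb Z\to\mathbb Z[Q]$, $1\mapsto\sum q$. So invertibility of $\nu$ can be tested in each degree $y$, on the underlying complex of $\mathbb Z[Q]$-modules.

### 4.2. Invertibility of the norm

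The following lemma requires no boundedness hypothesis.

**Lemma 4.1.** *Let $G$ be a finite abelian group, and let $Q=G/H$ be cyclic of order $e$. Suppose that every character of $Q$ becomes divisible by $e$ in $\mathrm{Hom}(G,\mathbb Q/\mathbb Z)$. Let $M\in\mathcal D(\mathbb Z[G])$. Then $\nu:X_{hQ}\to X^{hQ}$ is an isomorphism both for $X=M_{hH}$ and for $X=M^{hH}$.*

*Proof.* Let $x\in H^2(Q,\mathbb Z)$ be the class of the periodicity sequence
$$0\to\mathbb Z\to\mathbb Z[Q]\to\mathbb Z[Q]\to\mathbb Z\to0 .$$
For finite groups, $H^2(-,\mathbb Z)=\mathrm{Hom}(-,\mathbb Q/\mathbb Z)$. So the hypothesis gives $\inf(x)=ez$ for some $z\in H^2(G,\mathbb Z)$. Since $ex=0$,
$$\inf(x^2)=z\cdot\inf(ex)=0 .$$

The fibre of $x:\mathbb Z\to\mathbb Z[2]$ is a perfect complex of $\mathbb Z[Q]$-modules. Hence so is the fibre $\Phi$ of $x^2:\mathbb Z\to\mathbb Z[4]$. For $Z\in\mathcal D(\mathbb Z[Q])$, there are natural isomorphisms in $\mathcal D(\mathbb Z[Q])$:
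$$Z\otimes_{\mathbb Z} M_{hH}\simeq(\inf Z\otimes_{\mathbb Z} M)_{hH},\qquad R\mathrm{Hom}_{\mathbb Z}(Z,M^{hH})\simeq R\mathrm{Hom}_{\mathbb Z}(\inf Z,M)^{hH}.$$
Apply them to the morphism $x^2$.

* If $X=M_{hH}$, then $x^2\otimes X=0$. So $X$ is a retract of $\Phi\otimes_{\mathbb Z} X$.
* If $X=M^{hH}$, then $R\mathrm{Hom}_{\mathbb Z}(x^2,X)=0$. So $X$ is a retract of $R\mathrm{Hom}_{\mathbb Z}(\Phi,X)$.

In both cases, $X$ lies in the thick subcategory generated by the induced complexes $\mathbb Z[Q]\otimes_{\mathbb Z} X_0$ with $X_0\in\mathcal D(\mathbb Z)$. Such a complex is also coinduced. Its homotopy orbits and homotopy fixed points are both $X_0$, and $\nu$ is the identity. The complexes on which $\nu$ is invertible form a thick subcategory, so the lemma follows. ∎

**Theorem 4.2.** *Suppose that $A$ has a torsion-free compact open subgroup. Then $\Upsilon$ is an equivalence, and $\Upsilon(M)_K\simeq M_K$ naturally for every such subgroup $K$.*

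*Proof.* Choose a neighbourhood basis of open subgroups $K=K_0\supset K_1\supset\cdots$ with each $Q_n=K_n/K_{n+1}$ cyclic. Write $\mathcal C_n=\mathcal C_{K_n}$. Let $\mathcal E_{n+1}\subset\mathcal C_{n+1}$ be the full subcategory on which the norm map for $Q_n$ is invertible, and put $\mathcal E_0=\mathcal C_0$.

Since $K_n$ is torsion-free, its Pontryagin dual is divisible. So for large $m$, the group $G=K_n/K_m$ and its quotient $Q_n$ satisfy the hypothesis of Lemma 4.1, with $H=K_{n+1}/K_m$.

An object $M$ of $\mathrm{QCoh}(\mathcal X)$ has $M_{n+1}=(M_m)_{hH}$. An object $V$ of $\mathrm{QCoh}^!(\mathcal X)$ has $V_{n+1}=(V_m)^{hH}$. By Lemma 4.1, both $M_{n+1}$ and $V_{n+1}$ lie in $\mathcal E_{n+1}$.

The limit of a tower of $\infty$-categories is the equalizer of the identity and the shift on their product. By the previous paragraph, we may restrict the source of this equalizer to $\prod\mathcal E_n$. So each of our two limits is the equalizer of a pair
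$$\prod_n\mathcal E_n\rightrightarrows\prod_n\mathcal C_n .$$
One functor is the inclusion. The other is $(M_n)\mapsto(i^*M_{n+1})$ for the first limit, and $(M_n)\mapsto(i^!M_{n+1})$ for the second. The transformation $\nu$ is an isomorphism between these last two functors. It therefore induces an equivalence $\Psi:\mathrm{QCoh}(\mathcal X)\to\mathrm{QCoh}^!(\mathcal X)$ with $\Psi(M)_n=M_n$.

By (4.2), $\Psi(M)=\operatorname{colim}\iota_nM_n$. The transition maps are adjoint to $\nu$, so they are the transfers. Hence $\Psi\simeq\Upsilon$. ∎

**Corollary 4.3.** *Under the same hypothesis, $\mathrm{QCoh}^!(\mathcal X)$ is compactly generated by the objects $\iota_K(\Lambda[A/K]_b)$. Here $K$ is torsion-free, and the subscript $b\in B$ specifies a factor in (4.1).*

*Proof.* These objects corepresent the jointly conservative functors $V\mapsto(V_K)_b$. By Theorem 4.2, $V\mapsto V_K$ is identified with the pullback $\mathrm{QCoh}(\mathcal X)\to\mathrm{QCoh}(\mathcal X_K)$. So these functors preserve colimits. ∎

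## 5. Comparison with smooth representations

Keep the hypothesis of Theorem 4.2 and the chain $(K_n)$. The functor $\rho$ is a product over $B$ of copies of one functor, which we also denote by
$$\rho:\mathcal S=\operatorname{colim}_n\mathcal D(\Lambda[A/K_n])\longrightarrow\mathcal Q=\mathrm{QCoh}(\mathbb B\underline A_\Lambda).$$

We use the following known description [HM, Proposition 1.4.1; see also Fu, Proposition 6.4]. For any locally profinite group $G$ and any ring $\Lambda$, the category $\mathrm{QCoh}(\mathbb B\underline G_\Lambda)$ is naturally the left completion of $\mathcal D(\mathrm{Rep}_\Lambda G)$. Pullback to $\operatorname{Spec}\Lambda$ is the forgetful functor. It is conservative, is $t$-exact and preserves colimits.

In particular, truncations in $\mathcal Q$ commute with filtered colimits, and $\pi_n^*$ is inflation. Write $R\Gamma(K_n,-)$ for the right adjoint of $\pi_n^*$. On bounded below complexes it is continuous cohomology. The right adjoint of $\rho$ is $\sigma(X)=(R\Gamma(K_n,X))_n$.

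We need two standard properties of continuous cohomology. Let $X_m\in\mathcal D^{\ge0}(\Lambda[A/K_m])$ be given with maps $\inf X_m\to X_{m+1}$, and let $X\in\mathcal Q$ be bounded below. Then
$$\operatorname{colim}_mX_m^{hK_n/K_m}\simeq R\Gamma(K_n,\operatorname{colim}_m\pi_m^*X_m),\tag{5.1}$$
$$\operatorname{colim}_nH^j(K_n,X)\simeq H^j(X).\tag{5.2}$$
For modules, (5.1) is [Se2, I, §2.2, Proposition 8]. The case of complexes follows from the hypercohomology spectral sequence. For (5.2), take an injective resolution $I$ and use $I=\bigcup I^{K_n}$.

Put $G_n=\iota_n\Lambda[A/K_n]$. Give $\mathcal S$ the $t$-structure whose connective part is generated by the $G_n$ under colimits and extensions [HA, 1.4.4.11]. Then $V\in\mathcal S^{\ge0}$ if and only if every $V_n$ lies in degrees $\ge0$.

**Proposition 5.1.** *The functor $\rho$ is $t$-exact and induces $\mathcal S^{\ge0}\simeq\mathcal Q^{\ge0}$. Hence $\mathcal Q$ is the left completion of $\mathcal S$. Moreover, $\rho$ is fully faithful on compact objects.*

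*Proof.* The functor $\rho$ is right $t$-exact because $\rho G_n=\Lambda[A/K_n]$. It is left $t$-exact because $\rho V=\operatorname{colim}\pi_m^*V_m$, by (4.2). The functor $\sigma$ is also left $t$-exact.

The counit $\rho\sigma X\to X$ is invertible on $\mathcal Q^{\ge0}$ by (5.2). For $V\in\mathcal S^{\ge0}$, the $n$-th component of the unit is
$$V_n=\operatorname{colim}_mV_m^{hK_n/K_m}\to R\Gamma(K_n,\rho V),$$
which is invertible by (5.1). So $\mathcal S^{\ge0}\simeq\mathcal Q^{\ge0}$. Since $\mathcal Q$ is left complete, it is the left completion of $\mathcal S$.

For the last claim, it suffices by Corollary 4.3 to show that $G_n\in\mathcal S^{\ge0}$. Put $X=\Lambda[A/K_n]$. By (4.2) and (5.1),
$$\sigma(\pi_n^*X)=\operatorname*{colim}_{n\le m\le k}\ \iota_m\big(X^{hK_m/K_k}\big).$$
The pairs with $m=k$ are cofinal. On them the diagram is constant with value $\iota_nX$. So $G_n\simeq\sigma(\pi_n^*X)$, which lies in $\mathcal S^{\ge0}$. ∎

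**Proposition 5.2.** *Suppose that there is an integer $d\geq0$ with $H^j(K_n,M)=0$ for all $n$, all $j>d$ and all $M\in\mathrm{Rep}_\Lambda A$. Then $\rho$ is an equivalence, and $\mathcal Q\simeq\mathcal D(\mathrm{Rep}_\Lambda A)$.*

*Proof.* Let $X\in\mathcal Q^{\le0}$. By left completeness,
$$R\Gamma(K_n,X)=\lim_kR\Gamma(K_n,\tau^{\ge-k}X).$$
By the Milnor sequence, this complex lies in degrees $\le d+1$. Consequently, for every $X\in\mathcal Q$,
$$H^j(K_n,X)=H^j(K_n,\tau^{\ge j-d-1}X).\tag{5.3}$$

Continuous cohomology commutes with uniformly bounded below direct sums. By (5.3), $R\Gamma(K_n,-)$ therefore commutes with all direct sums. Formula (5.3) also extends (5.2) to all $X\in\mathcal Q$, so the functors $R\Gamma(K_n,-)$ are jointly conservative. They are corepresented by the $\rho G_n$, which are thus compact generators of $\mathcal Q$.

So $\rho$ preserves colimits, is fully faithful on compact objects, and takes a set of compact generators to a set of compact generators. It is therefore an equivalence.

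The functor $\rho$ factors through $\mathcal D(\mathrm{Rep}_\Lambda A)$. Formula (5.3) holds there too, as it does for any derived functor of cohomological dimension at most $d$ [St, Tag 07K7]. The same argument gives $\mathcal S\simeq\mathcal D(\mathrm{Rep}_\Lambda A)$. ∎

**Proposition 5.3.** *Suppose that $A$ has an open subgroup isomorphic to $\mathbb Z_p^{\mathbb N}$, and that $p\notin\Lambda^\times$. Then $\mathcal Q$ is not compactly generated.*

*Proof.* Let $k$ be a residue field of $\Lambda$ of characteristic $p$. Write $\mathcal Q_k(G)=\mathrm{QCoh}(\mathbb B\underline G_k)$ and $A=\mathbb Z^r\times A_c$.

Consider the functor $\mathcal Q_k(A_c)\to\mathcal Q$ that restricts scalars and lets $\mathbb Z^r$ act trivially. It is conservative, preserves colimits, and has the left adjoint $X\mapsto k\otimes_\Lambda X_{h\mathbb Z^r}$. This left adjoint therefore takes any set of compact generators to a set of compact generators. So it suffices to show that the nonzero category $\mathcal Q_k(A_c)$ has no nonzero compact object.

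Suppose that $X$ is such an object. If $K\subset A_c$ is trivial or open, then $\mathbb B\underline K\to\mathbb B\underline{A_c}$ is affine. Its pushforward preserves colimits, so $X|_K$ is compact. Taking $K=1$ shows that $X$ has finite-dimensional total cohomology. Shift $X$ so that its top nonzero cohomology group is $H^0(X)$.

Choose $v\in H^0(X)$ and a linear form $\lambda$ with $\lambda(v)=1$. Let $K\subset\mathbb Z_p^{\mathbb N}$ be a sufficiently small open subgroup. Then $K$ acts trivially on $H^0(X)$, and by (5.2), $v$ lifts to $H^0(K,X)$. The composite
$$k\xrightarrow{v}X|_K\to H^0(X)\xrightarrow{\lambda}k$$
is the identity. So $k$ is compact in $\mathcal Q_k(K)$.

By left completeness, $\bigoplus_{j\ge0}k[j]$ is the limit of its truncations, and this limit is $\prod_{j\ge0}k[j]$. Apply $\mathrm{Hom}(k,-)$ and use compactness. We find that the natural map
$$\bigoplus_{j\geq0}H^j(K,k)\to\prod_{j\geq0}H^j(K,k)$$
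is bijective. So $H^j(K,k)=0$ for large $j$.

But $K$ is again isomorphic to $\mathbb Z_p^{\mathbb N}$, so it has $\mathbb Z_p^j$ as a retract for every $j$. Since $H^j(\mathbb Z_p^j,k)=k$, this is a contradiction. ∎

**Proof of Theorem B.** Use the datum of Proposition 2.2. By Lemma 2.3, $A=T(F)$ has a torsion-free compact open subgroup.

Part (1) is Theorem 4.2, together with the computation of $\mathbb L(\mathcal O)$ in §4.1.

For part (2), Corollary 4.3 gives compact generators, and $\rho$ maps them to the generators of $\mathcal H$. By Proposition 5.1, $\rho$ is fully faithful on compact objects. These form an idempotent complete stable category, so their essential image is $\mathcal H$.

Part (3) is Proposition 5.1, with the product $t$-structure transported by $\Upsilon$.

In part (4), (a) implies (b) by part (2). Suppose that (c) fails. By Lemma 2.3 and Proposition 5.3, the direct factor $\mathcal Q$ of $\mathrm{QCoh}(\mathrm{Tor})$ is not compactly generated. So (b) fails.

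Finally, assume (c). We check the hypothesis of Proposition 5.2.

* If $\operatorname{char}F=0$, take $K_0\simeq\mathbb Z_p^r$. Its open subgroups have cohomological dimension $r$, hence strict cohomological dimension at most $r+1$. Take $d=r+1$.
* If $\operatorname{char}F=p\in\Lambda^\times$, take $K_0$ pro-$p$ and $d=0$.
* If $T=1$, take $d=0$.

This proves (a) and the product formula. The inverse of $\mathbb L$ is $\Upsilon^{-1}\sigma$. By Theorem 4.2, $\mathbb L^{-1}(X)$ restricts to $R\Gamma(K,X)$ on $\mathrm{Loc}_K$. ∎

## 6. Global fields and further consequences

### 6.1. Proof of Theorem C

Let $F$ be global, and let $C$ be the idele class group of $E$. Steps 1 and 2 of Proposition 2.2 use only the class formation axioms and the fact that $C$ is second countable, locally compact and compactly generated. So they produce a map $\partial:P\to Y$ of locally compact groups, with open kernel
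$$A=(C\otimes Y)^\Gamma=(T(\mathbb A_E)/T(E))^\Gamma$$
and cokernel $Y_\Gamma$. They also identify continuous cocycles with continuous characters of $P$.

Let $V\subset C$ be the closed subgroup generated by the identity component and the groups $\mathcal O_w^\times$ for $w$ not above $S$. Let $J\subset A$ be the closure of $\mathrm{Nm}(V\otimes Y)$. Define
$$A_S=A/J,\qquad\mathrm{Tor}_S=[\underline{P/J}\to\underline Y].$$
For example, if $T=\mathbb G_m$ and $E=F$, then $A_S$ is the group of connected components of $\mathbb A_F^\times/F^\times\prod_{v\notin S}\mathcal O_v^\times$.

A continuous cocycle with discrete coefficients is unramified outside $S$ exactly when it kills $V$. Equivalently, the corresponding character kills $J$. So the stack in Theorem C is $[Y^*\to(P/J)^*]$. It remains to prove the analogue of Lemma 2.3 for $A_S$. This will also show that $P/J$ is locally profinite, so that $P/J\to Y$ is a datum.

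*Number fields.* The group $C/V$ has an open subgroup that is a quotient of $\prod\mathcal O_w^\times$, where $w$ runs over the finite places above $S$. The norm induces a continuous open map $(C/V)\otimes Y\to A_S$. So $A_S$ has an open subgroup that is a quotient of a finite product of groups $\mathbb Z_\ell$, for various primes $\ell$. It therefore has an open subgroup that is itself such a product, possibly empty. This subgroup is torsion-free and has finite strict cohomological dimension.

*Function fields.* Since $S\neq\emptyset$, the compact group $\prod_{w\nmid S}\mathcal O_w^\times$ embeds in $C$, with image $V$. It is cohomologically trivial because $E/F$ is unramified outside $S$. Hence $J=(V\otimes Y)^\Gamma$ and $A_S=((C/V)\otimes Y)^\Gamma$.

The group $\prod_{w\mid S}(1+\mathfrak m_w)$ embeds as an open subgroup of $C/V$, since a constant congruent to $1$ at some place equals $1$. Choose one place $w$ above each $v\in S$. Then $A_S$ has the open subgroup
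$$\prod_{v\in S}((1+\mathfrak m_w)\otimes Y)^{\Gamma_w}.$$
By Lemma 2.3, it is isomorphic to $\mathbb Z_p^{\mathbb N}$ when $T\ne1$, where $p=\operatorname{char}F$.

In both cases, Theorem 3.2 and the proof of Theorem B apply to the datum $P/J\to Y$, with $B(T)$ read as $Y_\Gamma$. ∎

### 6.2. Disconnected tori and rigid inner forms

Return to a local field $F$. Let a finite group $\Theta$ act on $T$ over $F$. For $b\in Z^1_{\rm alg}$, let $\tilde T_b(F)$ be its stabilizer in $T(E)\rtimes\Theta$ under twisted conjugation. Let $\hat T^e=(Y\otimes\mathbb Q)^*$ be the extended dual group of [DE].

**Corollary 6.1.** *Suppose that $\operatorname{char}F=0$ or $p\in\Lambda^\times$. Over $\Lambda$, there are equivalences*
$$\mathrm{QCoh}\big(Z^1(W,\hat T)/(\hat T\rtimes\Theta)\big)\simeq\prod_{b\in B(T)/\Theta}\mathrm{QCoh}\big(\mathbb B\underline{\tilde T_b(F)}\big),$$
$$\mathrm{QCoh}\big(Z^1(W,\hat T)/\hat T^e\big)\simeq\prod_{(Y\otimes\mathbb Q)/I_\Gamma Y}\mathcal D(\mathrm{Rep}_\Lambda T(F)).$$

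*Proof.* The constructions of Proposition 2.2 are natural in $Y$, hence $\Theta$-equivariant. The functors $\Upsilon$ and $\rho$ are defined from the datum without choices, so $\mathbb L$ is $\Theta$-equivariant. Taking homotopy fixed points gives $\mathrm{QCoh}(\mathrm{Loc}/\Theta)\simeq\mathrm{QCoh}(\mathrm{Tor}/\Theta)$. Decomposing $\mathrm{Tor}/\Theta$ into its components gives the first equivalence.

For the second, apply Theorem 4.2 and Proposition 5.2 to the datum $P\to Y\otimes\mathbb Q$. Its kernel is $T(F)$ and its cokernel is $(Y\otimes\mathbb Q)/I_\Gamma Y$. ∎

The first equivalence is an integral categorical analogue, for isocrystals, of Kaletha's correspondence for disconnected tori [Ka]. For $p$-adic $F$, the second is an analogue over $\mathbb Z$ of the theorem of Dillery and Eteve for tori.
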